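\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title{Optimal Reconstruction of Order Types from Radial Orderings\\ in Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ labeled points in $\R^d$. Their \emph{radial system} $R$ lists, for every axis spanned by $d-1$ of them, the cyclic order in which a half-hyperplane turning about this axis meets the other points. We want to recover the set $T(R)$ of all order types with radial system $R$. For points in general position in the plane, Aichholzer, Kusters, Mulzer, Pilz, and Wettstein (2015) do this in $O(n)$ time.

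We remove both restrictions. For every fixed $d\ge2$, and with no general position assumption, a deterministic algorithm finds $T(R)$ in $O(n)$ time, in a form that answers orientation queries in constant time. This is optimal. We also prove that for $n\ge d+3$ the maximum of $|T(R)|$ is exactly $n-d+1$. The algorithm and the upper bound hold for abstract order types, and all lower bounds are attained by point sets.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $d\ge2$, and take $n$ distinct points that affinely span $\R^d$, labeled by $E=[n]$. Their \emph{chirotope} $\chi\colon E^{d+1}\to\{-,0,+\}$ gives the orientation of each $(d+1)$-tuple, and the pair $\{\chi,-\chi\}$ is their \emph{order type}. The points are in \emph{general position} if $\chi$ is nonzero on all tuples of distinct points.

More generally, an \emph{abstract order type} in dimension $d$ is an acyclic oriented matroid of rank $d+1$ without loops or parallel elements; see Bj\"orner et al.~\cite{om}. We identify it with one of its two chirotopes and continue to call its elements points. All order types in this paper are labeled.

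\paragraph{Radial systems.}
An \emph{axis} is an independent $(d-1)$-tuple $A$ of points. The map $\chi(A,\cdot,\cdot)$ is a chirotope of rank two, so it comes from a family of vectors in $\R^2$. For a point set, these vectors are the projections of the points along $A$. The \emph{radial ordering} $R(A)$ records which vectors are zero (these points lie \emph{on the axis}), and the counterclockwise cyclic order of the directions of the others. Points with the same direction are \emph{tied}. If $A$ is dependent, then $R(A)$ is undefined. The family $R$ is the \emph{radial system} of $\chi$. For $d=2$ and general position, it consists of the usual cyclic orders around the points.

A \emph{realization} of $R$ is an abstract order type with radial system $R$, and $T(R)$ is the set of all realizations. We write $R|_Y$ for the restriction of $R$ to a spanning subset $Y$.

\paragraph{Related work.}
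If one turns a full hyperplane about each axis, and notes on which half each point is met, the order type is determined. In the plane this gives the local sequences of Goodman and Pollack~\cite{gp}, and in higher dimensions the hyperline sequences studied by Bokowski et al.~\cite{hyperline}. Aloupis et al.~\cite{iso} use such orderings to test order types for isomorphism. Radial orderings carry less information, since they do not say where a half-turn ends.

Given access to the chirotope itself, Aichholzer, Miltzow, and Pilz~\cite{extreme} find an extreme point of a planar abstract order type in linear time. In higher dimensions this is a task of linear programming type. We will use Clarkson's method~\cite{clarkson}, which was derandomized by Chazelle and Matou\v{s}ek~\cite{cm}, in the simpler deterministic form due to Chan~\cite{chan}.

\paragraph{Radial systems in the plane.}
The reconstruction problem was introduced by Aichholzer, Cardinal, Kusters, Langerman, and Valtr~\cite{urs}. For $d=2$, $n\ge5$, and general position, they show that $|T(R)|=1$ unless the convex hull is a triangle, that $|T(R)|\le n-1$, and that this bound is tight. The triangles that are the hull of another realization are characterized in their paper and by Pilz and Welzl~\cite{ooo}. Their polynomial-time algorithm was improved as follows.

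\begin{theorem}[Aichholzer, Kusters, Mulzer, Pilz, and Wettstein~\cite{source}]\label{thm:planar}
For the radial system $R$ of a planar abstract order type in general position, the convex hulls of all members of $T(R)$ can be computed in $O(n)$ time. Each of these chirotopes can then be evaluated in constant time.
\end{theorem}

The proof maintains a plane subgraph of a drawing of the complete graph, and so it is specific to the plane. We know of no earlier result on $T(R)$ for $d\ge3$ or for degenerate configurations.

\paragraph{Our results.}
As in~\cite{source}, the input is promised to be the radial system of an abstract order type, and it is accessed in two ways. A \emph{triple test} returns the restriction of some $R(A)$ to three points, or reports that $R(A)$ is undefined, in constant time. A \emph{scan} lists some $R(A)$ in $O(n)$ time. We assume that one axis is named with the input. For $d\le3$, or in general position, any $d-1$ points will do. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend on $d$.

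A $d$-tuple $F$ \emph{supports} $\chi$ if $\chi(F,\cdot)$ is nonnegative and not identically zero. A \emph{hull simplex} is a set of $d+1$ points that has all other points in its interior.

\begin{theorem}\label{thm:main}
Fix $d\ge2$. Let $R$ be the radial system of an abstract order type on $n\ge d+3$ points in dimension $d$, not necessarily in general position. With $O(n)$ triple tests, $O(1)$ scans, and $O(n)$ total time, we can deterministically compute a list that has exactly one supporting tuple for each member of $T(R)$. Given an entry of the list, the corresponding chirotope can be evaluated in constant time. If $|T(R)|\ge2$, we also obtain the hull simplex of each member.
\end{theorem}

The input has size $\Theta(n^d)$ in general position, so the algorithm reads very little of it. In the setting of Theorem~\ref{thm:planar}, a supporting tuple is a hull edge, and Graham's scan around one of its endpoints gives the whole hull in linear time. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:planar}. For $d\ge4$, a hull can have too many facets to be listed in linear time.

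The running time is optimal for every $d$ (Proposition~\ref{prop:linear}). The scans are needed as well: with triple tests alone, the complexity is $\Theta(n\log n)$ (Proposition~\ref{prop:sorting}). In general position, the radial orderings may be given without their directions (Proposition~\ref{prop:undirected}).

The algorithm rests on the following extension of the planar results of~\cite{urs}.

\begin{theorem}\label{thm:structure}
Let $d\ge2$ and $n\ge d+3$, and let $R$ be a radial system on $n$ points in dimension~$d$.
\begin{enumerate}
\item[(i)] If $|T(R)|\ge2$, then every realization has a hull simplex, and no two have the same one.
\item[(ii)] If $|T(R)|\ge3$, then there is a set of $d-1$ points that equals the intersection of any three of these hull simplices.
\item[(iii)] We have $|T(R)|\le n-d+1$. For all such $d$ and $n$, there are $n-d+1$ point sets in general position in $\R^d$ with distinct order types and the same radial system.
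\end{enumerate}
\end{theorem}

Section~\ref{sec:local} determines what $R$ says about $d+2$ points. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}, and Theorem~\ref{thm:main} in Section~\ref{sec:algorithm}.

\section{Reading Small Subsets}\label{sec:local}

We write $S-s+p$ for $(S\setminus\{s\})\cup\{p\}$. A \emph{simplex} is an independent set of $d+1$ points. For a tuple $X=(x_0,\dots,x_{d+1})$ of distinct points, put
\[
\eps_X(x_i)=(-1)^i\chi(x_0,\dots,x_{i-1},x_{i+1},\dots,x_{d+1}).
\]
Reordering $X$ multiplies $\eps_X$ by the sign of the permutation. The vector $\eps_X$ is zero or a signed circuit (the Radon partition of $X$). In the latter case it has at least three nonzero entries, and both signs occur.

We call $X$ \emph{nested} if one entry $\eps_X(p)$ has one sign and all other entries have the opposite sign, the \emph{majority sign}. Then $S=X-p$ is a simplex, and we say that $p$ is \emph{interior} to $S$, written $p\in\inte S$. The set $\conv Y$ consists of $Y$ and all $p$ for which some circuit has negative part $\{p\}$ and positive part in $Y$. A \emph{vertex} of $Y$ is a point $p\in Y$ with $p\notin\conv(Y-p)$. We use the following standard facts~\cite{om,lasvergnas}.
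\begin{enumerate}
\item[(C1)] The operator $\conv$ is a closure operator, and every set lies in the convex hull of its vertices.
\item[(C2)] Let $F$ be an independent $d$-tuple. If $\chi(F,\cdot)$ is nonnegative on $Y$, it is nonnegative on $\conv Y$. If it is nonnegative on a simplex $S$, it is positive on $\inte S$.
\item[(C3)] If $S$ is a simplex, $|S'|=d+1$, and $S\subseteq\conv S'$, then $S'$ is a simplex and $\inte S\subseteq\inte S'$.
\end{enumerate}

For $X=(x,y,z,A)$, the entries of $\eps_X$ at $x,y,z$ are $\chi(A,y,z)$, $\chi(A,z,x)$, and $\chi(A,x,y)$. The points $x,y,z$ have three distinct directions in counterclockwise (clockwise) order in $R(A)$ exactly if at least two of these entries are positive (negative). Hence triple tests tell us, for any three entries of $\eps_X$, whether some nonzero sign has a majority among them, and which one.

\begin{lemma}\label{lem:local}
The triple tests within a $(d+2)$-tuple $X$ determine whether $X$ is nested. If it is, they determine the majority sign. If it is not, they determine $\eps_X$.
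\end{lemma}

\begin{proof}
All triples have majority $\sigma\in\{+,-\}$ exactly if at most one entry differs from $\sigma$, that is, if $X$ is nested with majority sign $\sigma$. Suppose that $X$ is not nested. Then $\eps_X(x)=\eps_X(y)=\sigma$ holds exactly if all triples containing $x$ and $y$ have majority $\sigma$. So we know the positions of each sign that occurs at least twice. If both signs do, we are done. If neither does, then $\eps_X=0$.

Otherwise, let $x$ carry the repeated sign. The opposite sign occurs at a single point $y$, and $\eps_X(z)=0$ for some $z$, since $X$ is not nested. Then $x$ and $y$ are tied around $X\setminus\{x,y,z\}$. Conversely, a tie between $x$ and $y'$ around an axis in $X$ implies $\eps_X(y')=-\eps_X(x)$. This identifies~$y$.
\end{proof}

In particular, we can test in constant time whether $d+1$ points form a simplex, by adding any further point. For a $(d+1)$-tuple $S$ and a point $t\notin S$, define the \emph{vote} $\chi_t(S)$ to be the majority sign of $(t,S)$ if this tuple is nested, and $\chi(S)$ otherwise. It depends only on $R$ and takes $O(1)$ triple tests. In every realization $\chi$,
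\begin{equation}\label{eq:vote}
\chi_t(S)=\begin{cases}-\chi(S)&\text{if }t\in\inte S,\\ \phantom{-}\chi(S)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:same}
Let $n\ge d+2$ and $\chi\in T(R)$. An alternating map $\chi'\colon E^{d+1}\to\{-,0,+\}$, with sign vectors $\eps'_X$, belongs to $T(R)$ if and only if, for every $X$, either $\eps'_X=\eps_X$, or $X$ is nested in both maps with the same majority sign.
\end{lemma}

\begin{proof}
Necessity is Lemma~\ref{lem:local}. Assume that the condition holds. Then $\chi$ and $\chi'$ have the same zeros. Moreover, if $\chi(A,x,y)=0$ for distinct $x,y\notin A$, then no set $A+x+y+z$ is nested, so
\begin{equation}\label{eq:zero}
\chi'(A,x,\cdot)=\chi(A,x,\cdot)\quad\text{and}\quad\chi'(A,y,\cdot)=\chi(A,y,\cdot).
\end{equation}

An alternating map whose support is the set of bases of a matroid is a chirotope if it satisfies the three-term Grassmann--Pl\"ucker relations~\cite[Theorem~3.6.2]{om}. With $[xy]=\chi'(A,x,y)$, these require that
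\[
[wx][yz],\qquad -[wy][xz],\qquad [wz][xy]
\]
are all zero or include both signs, for all distinct $w,x,y,z\notin A$. If one of the six brackets vanishes, then by~\eqref{eq:zero} the three products are the same as for $\chi$. Otherwise, the brackets define a tournament. It violates the relation exactly if it is a directed triangle together with a source or a sink (a vortex, in the terminology of Knuth~\cite{knuth}). If the triangle is $xyz$, then the triples $wxy$, $wyz$, and $wzx$ all have the same majority. But majorities are the same for $\chi'$ and $\chi$, and no cyclic order has this property. So $\chi'$ is a chirotope.

Every nonzero $\eps'_X$ has both signs, so $\chi'$ is acyclic. It has the same axes as $\chi$ and the same points on them, the same ties by~\eqref{eq:zero}, and the same majorities. Hence its radial system is $R$.
\end{proof}

The parity argument of~\cite[Section~2]{source} for undirected radial orderings also works in higher dimensions.

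\begin{proposition}\label{prop:undirected}
Let $R$ be a radial system in general position, with $n\ge d+3$, and suppose that each ordering is given only up to reversal. Then $R$ is determined up to reversing all orderings, and the direction of any one ordering can be found in constant time.
\end{proposition}

\begin{proof}
Let $\sigma(A)=-$ if the ordering around $A$ is given in reverse, and $\sigma(A)=+$ otherwise. For any four nonzero signs, the product of the majorities of their four triples is $+$. So for a $(d-2)$-set $C$ and four further points $w,x,y,z$, four tests reveal $\sigma(C+w)\sigma(C+x)\sigma(C+y)\sigma(C+z)$. Replacing $w$ by a fifth point $w'$ and multiplying gives $\sigma(C+w)\sigma(C+w')$. Every axis is reached from a fixed one by at most $d-1$ such exchanges.
\end{proof}

\section{Order Types with the Same Radial System}\label{sec:structure}

In this section $n\ge d+2$, unless stated otherwise.

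\subsection{Flipping a Simplex}

Let $\chi\in T(R)$, let $S$ be a simplex, and let $s\in S$. We write $v\prec_s w$ if $v\in\inte(S-s+w)$. By (C3), this is a strict partial order. The \emph{class} of $s$ is
\[
P_s=\{s\}\cup\{p: s\prec_s p\}.
\]
The $d+1$ classes are disjoint, since a nested set $S+p$ has only one interior point. We call $S$ \emph{flippable} if the classes cover $E$ and each $P_s$ is a chain under $\prec_s$. A \emph{transversal} is a set with one point from each class. The \emph{flip} of $\chi$ at $S$ is obtained by negating $\chi$ on all transversals. For $d=2$, flippable simplices are the inner important triangles of~\cite{urs,source,ooo}.

\begin{lemma}\label{lem:flip}
Let $S$ be flippable in $\chi$, and let $\chi'$ be the flip. Then $\chi'\in T(R)$, and $S$ is its hull simplex. Every transversal $Q$ is a simplex. If $w\in Q\cap P_s$ and $v\in P_s$ with $v\prec_s w$, then $Q+v$ is nested, with interior point $v$ in $\chi$ and $w$ in $\chi'$.
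\end{lemma}

\begin{proof}
No point of $S\setminus Q$ is a vertex of $S\cup Q$, by the definition of the classes. So $S\subseteq\conv Q$ by (C1), and $Q$ is a simplex. By (C3), we have $v\in\inte(S-s+w)\subseteq\inte Q$.

Every $(d+2)$-set that contains a transversal has this form $Q+v$. It contains exactly two transversals, so the flip changes its sign vector exactly at $v$ and $w$. The set stays nested with the same majority sign, and its interior point becomes $w$. By Lemma~\ref{lem:same}, $\chi'\in T(R)$. Taking $v=s$ and $Q=S-s+w$ shows that every $w\notin S$ is interior to $S$ in $\chi'$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\chi\ne\chi'$ be in $T(R)$. Then $\chi'$ has a hull simplex $H'$, which is flippable in $\chi$, and $\chi'$ is the flip of $\chi$ at $H'$. Also $\chi$ has a hull simplex $H$. It is a transversal, and $H\cap H'$ is the union of the classes of size one.
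\end{lemma}

\begin{proof}
Let $D$ be the set of simplices on which $\chi$ and $\chi'$ differ. Take $Q\in D$ and $p\notin Q$. By Lemma~\ref{lem:same}, $Q+p$ is nested in both chirotopes, and the two sign vectors differ exactly at the two interior points. Since they differ at $p$, we get:
\begin{enumerate}
\item[$(*)$] There is exactly one $q\in Q$ with $Q-q+p\in D$. The interior point of $Q+p$ is $p$ in one of the two chirotopes and $q$ in the other.
\end{enumerate}
From now on, $\inte$ and $\conv$ refer to $\chi$. Choose $H'\in D$ with the fewest interior points. If $p\in\inte H'$, then $(*)$ and (C3) give a member of $D$ with fewer interior points. So $\inte H'=\emptyset$. By $(*)$, $H'$ is the hull simplex of $\chi'$, and the classes $P_s$ of $H'$ in $\chi$ cover $E$.

Let $Q\in D$. A point of $H'\setminus Q$ is a vertex in $\chi'$, so by $(*)$ it lies in $\inte Q$. Hence $H'\subseteq\conv Q$. For $s\in H'$, order $F=H'-s$ so that $\chi(F,s)=-$. If $p\in P_u-u$ with $u\ne s$, then $s$ and $p$ have the same sign in the circuit on $H'+p$, which means that $\chi(F,p)=+$. Thus $\chi(F,\cdot)$ is nonnegative outside $P_s$, and by (C2), $Q$ must meet $P_s$. So all members of $D$ are transversals. Exchanging one point at a time by $(*)$ shows that all transversals are in $D$.

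For distinct $v,w\in P_s$, apply $(*)$ to $H'-s+v$ and $w$. It shows that $v$ and $w$ are comparable. So $H'$ is flippable, and $\chi'$ is the flip. By symmetry, $\chi$ has a hull simplex $H$. It consists of the maxima of the chains, as no other point is a vertex, while $H'$ consists of the minima.
\end{proof}

This proves Theorem~\ref{thm:structure}(i): the hull simplices $H$ and $H'$ differ because some class has at least two points. The next fact follows directly from (C2).

\begin{observation}\label{obs:wedge}
Let $A+x+y$ be the hull simplex of $\chi$, with $\chi(A,x,y)=+$. Then $(A,x)$ supports $\chi$, and in $R(A)$ all remaining points come strictly after $x$ and strictly before $y$. So $x$ and $y$ are not tied with any point, $y$ immediately precedes $x$, and $x$ does not immediately precede $y$.
\end{observation}

\subsection{Counting the Realizations}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(ii)]
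Let $\chi_1,\chi_2,\chi_3$ be distinct realizations with hull simplices $H_1,H_2,H_3$. Let $D_{ij}$ be the set of simplices on which $\chi_i$ and $\chi_j$ differ. By Lemma~\ref{lem:two}, it is the set of transversals of a partition $\Pi_{ij}$ of $E$ into $d+1$ classes, and it contains $H_i$ and $H_j$. The three sets $D_{ij}$ are distinct, and each is the symmetric difference of the other two.

Let $V_{ij}\subseteq\mathbb{F}_2^E$ be the space of vectors that are constant on the classes of $\Pi_{ij}$. Let $\omega_{ij}$ be the exterior product of the indicator vectors of these classes. Its coordinates form the indicator function of $D_{ij}$. Therefore
\[
\omega_{12}+\omega_{13}=\omega_{23},\qquad V_{ij}=\{v: v\wedge\omega_{ij}=0\}.
\]
We use the classical argument for when a sum of two decomposable forms is decomposable. Put $V=V_{12}\cap V_{13}$, and note that $V\subseteq V_{23}$. Choose a basis of $\mathbb{F}_2^E$ that contains bases of $V$, $V_{12}$, and $V_{13}$. If $\dim V\le d-1$, then for any $v$ the products $v\wedge\omega_{12}$ and $v\wedge\omega_{13}$ have no monomial in common. Then $v\wedge\omega_{23}=0$ forces $v\in V$, contradicting $\dim V_{23}=d+1$. As $V_{12}\ne V_{13}$, we get $\dim V=d$.

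The space $V$ consists of the vectors that are constant on the blocks of the finest common coarsening of $\Pi_{12}$ and $\Pi_{13}$. So there are $d$ blocks, and each $\Pi_{ij}$ arises by splitting one block in two. That block is the only one with two points of $H_i$, and the only one with two points of $H_j$. Hence it is the same block $U$ for all three pairs.

Let $K$ be another block. Order it by $v<_iw$ if $v$ is interior to $(H_i\setminus K)+w$ in $\chi_i$. By Lemma~\ref{lem:flip}, these are linear orders, and $<_i$ is the reverse of $<_j$ whenever $i\ne j$. With three orders, this forces $|K|=1$. So $A=E\setminus U$ has $d-1$ points and lies in all three hull simplices. A further common point $u$ would give $\Pi_{12}=\Pi_{13}$, as both would split $U$ into $\{u\}$ and $U-u$. Thus $H_1\cap H_2\cap H_3=A$.

It remains to show that every other hull simplex $H_4$ contains $A$. If it does not, then for each pair $\{i,j\}\subset\{1,2,3\}$, the $(d-1)$-set $H_i\cap H_j\cap H_4$ contains a point $u_{ij}\in U$. By Lemma~\ref{lem:two}, $\{u_{ij}\}$ is a class of $\Pi_{ij}$, so $D_{ij}=\{A+u_{ij}+x: x\in U-u_{ij}\}$. The three points $u_{ij}$ are therefore distinct. Since $n\ge d+3$, there is a fourth point $x\in U$. Now $A+u_{12}+x$ lies in $D_{12}$ but in neither $D_{13}$ nor $D_{23}$, a contradiction.
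\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(iii)]
Put $m=n-d+1\ge4$. If $|T(R)|\ge3$, then by (ii) and Observation~\ref{obs:wedge}, each hull simplex consists of a fixed axis $A$ and two untied, consecutive points of $R(A)$. There are at most $m$ such pairs.

For the construction, let $\gamma_1,\dots,\gamma_m\in\R^3$ be homogeneous coordinates of the vertices of a convex polygon. For each $g\in[m]$, let $\xi_g$ be a point just beyond the edge $\gamma_g\gamma_{g+1}$ (indices modulo $m$), in strictly convex position with these vertices. Choose generic $h_1,\dots,h_m\in\R^{d-2}$ and a small $\eta>0$. Configuration $g$ consists of the following vectors in $\R^3\times\R^{d-2}$:
\[
c_i=(\gamma_i,h_i)\ \ (i\le m),\qquad a_k=(0,e_k)\ \ (k\le d-2),\qquad a_{d-1}=\Bigl(-\eta\xi_g,\,-\sum_{k\le d-2}e_k\Bigr).
\]
As $\xi_g$ is outside the polygon, these vectors have no nontrivial nonnegative dependency. After positive scaling they form a point set in an affine hyperplane.

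Let $A=\{a_1,\dots,a_{d-1}\}$. A $(d+1)$-set that misses a point of $A$ contains at least three $c_i$, and by genericity it is a basis even for $\eta=0$. So its orientation does not depend on $g$. Now consider $X=A+c_i+c_j+c_l$. In the representation $\xi_g=\alpha_i\gamma_i+\alpha_j\gamma_j+\alpha_l\gamma_l$, two coefficients are positive and one is negative. The dependency on $X$ is
\[
a_{d-1}+\eta(\alpha_ic_i+\alpha_jc_j+\alpha_lc_l)+\sum_{k\le d-2}(1+O(\eta))\,a_k=0.
\]
So $X$ is nested, and the configuration is in general position. The majority sign is $\eps_X(a_{d-1})$, which does not depend on $g$. By Lemma~\ref{lem:same}, all $m$ configurations have the same radial system. For $\{i,j\}=\{g,g+1\}$ the negative coefficient is $\alpha_l$. Hence configuration $g$ has the hull simplex $A+c_g+c_{g+1}$, and the $m$ order types are distinct.
\end{proof}

\section{Computing All Realizations}\label{sec:algorithm}

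An axis $A$ is \emph{exposed} in $\chi$ if some tuple $(A,x)$ supports $\chi$. The algorithm has three stages. First, it finds $O(1)$ axes such that every realization exposes one of them. Second, it finds for each of these axes all realizations that expose it, assuming that there is one. Third, it discards the axes for which this assumption was false.

Several procedures will be run under an assumption that may be false. We stop such a run when it exceeds its bounds on time or scans, or cannot continue, and let it return an arbitrary output of the right format. On a spanning set $Y$ of constant size, we compute $T(R|_Y)$ by brute force.

\subsection{Evaluating a Chirotope from a Supporting Tuple}

\begin{lemma}\label{lem:query}
A tuple $F$ supports at most one $\chi\in T(R)$. Given $F$, each value of $\chi$ can be computed with $O(1)$ triple tests.
\end{lemma}

\begin{proof}
By (C2), no point of $F$ is interior to a simplex. So if $S$ misses a point $t\in F$, then $\chi(S)=\chi_t(S)$ by~\eqref{eq:vote}. The remaining values follow from $\chi(F,p)$, which is $+$ if $F+p$ is a simplex and $0$ otherwise.
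\end{proof}

\subsection{Finding a Vertex}\label{sec:vertex}

In this subsection we assume general position and use only triple tests. A \emph{facet} of $Y$ is a tuple that supports $\chi|_Y$, taken up to even permutations. Its points are vertices of $Y$. A point $p$ is \emph{beyond} $F$ if $\chi(F,p)=-$.

Clarkson's method cannot be applied directly, because we cannot evaluate $\chi$, and a sample may have linearly many realizations with different facets. However, once we know one vertex $t$, its votes give $\chi$ on all other points. We therefore keep a bounded list of candidates for a vertex, and work with facets of the set from which a candidate has been removed.

We first single out one facet of each set by ray shooting. Let $B=(b_0,\dots,b_d)$ be a simplex. Extend $\chi$ by an auxiliary point $g$, where $\chi(F,g)$ is the first nonzero value among $\chi(F,b_0),\dots,\chi(F,b_d)$. This is a lexicographic extension~\cite[Section~7.2]{om}. It is in general position, and $g\in\inte B$.

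\begin{lemma}\label{lem:ray}
Every $Y$ with $B\subseteq Y\subseteq E$ has exactly one facet $F$ with $g\in\inte(F+b_0)$. Denote it by $F_B(Y)$. For $B\subseteq Y\subseteq X$, the following holds.
\begin{enumerate}
\item[(i)] If $F_B(X)\subseteq Y$, then $F_B(Y)=F_B(X)$.
\item[(ii)] If $F_B(Y)\ne F_B(X)$, then a point of $F_B(X)\setminus Y$ is beyond $F_B(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Y+g$, consider cocircuits that are positive at $b_0$ and circuits that are negative at $g$, in both cases nonnegative on $Y-b_0$. Such a cocircuit exists by acyclicity, and $B+g$ carries such a circuit. The duality theorem of oriented matroid programming~\cite{bland}, \cite[Section~10.1]{om} says that there is then such a pair whose supports are disjoint on $Y-b_0$. By (C2), this cocircuit is positive at $g$, so its zero set is a facet $F$ of $Y$. The circuit has support $F+b_0+g$, and by orthogonality it is positive at $b_0$. Hence $g\in\inte(F+b_0)$.

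Suppose that $F'$ is a second such facet. Eliminating $g$ between the two circuits gives a circuit $C$ with $C^+\subseteq F+b_0$ and $C^-\subseteq F'+b_0$. By symmetry, assume that $b_0\notin C^-$. Then $\chi(F',\cdot)$ is zero on $C^-$ and nonnegative on $C^+$. By orthogonality, the support of $C$ lies in the independent set $F'$, a contradiction.

Uniqueness gives (i). If no point of $F_B(X)$ is beyond $F_B(Y)$, then both are facets of $Y\cup F_B(X)$, and uniqueness gives (ii).
\end{proof}

The next lemma is a variant of Chan's construction of nets from small groups~\cite{chan}. It has to work for all realizations at once.

\begin{lemma}\label{lem:net}
Fix $\delta>0$. Given $X\subseteq E$, we can compute in $O(|X|)$ time a set $N\subseteq X$ of size at most $\delta|X|+O(1)$ with the following property. In every realization of $R|_X$, if at most one point of $N$ is beyond a $d$-tuple $F$, then at most $\delta|X|$ points of $X\setminus N$ are beyond $F$.
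\end{lemma}

\begin{proof}
Split $X$ into groups of a large constant size $b$, and put the fewer than $b$ leftover points into $N$. In a group $\Gamma$, the points beyond $F$ are the negative part of a covector of a realization of $R|_\Gamma$. There are at most $b$ such realizations by Theorem~\ref{thm:structure}, each with $O(b^d)$ covectors. Choose each point of $\Gamma$ with probability $\delta/2$. For large $b$, a union bound shows that with positive probability the sample has at most $\delta b$ points and has at least two points in each of these negative parts of size more than $\delta b$. We find such a subset of $\Gamma$ by brute force and add it to $N$.
\end{proof}

\begin{lemma}\label{lem:facet}
Given $Y\subseteq E$, $t\in Y$, and a simplex $B\subseteq Y-t$, we can compute in $O(|Y|)$ time a $d$-tuple $F$ and a set $Q$ with $1\le|Q|\le d$, both in $Y-t$, such that the following holds in every realization of $R|_Y$ that has $t$ as a vertex. We have $F=F_B(Y-t)$. Each point of $Q$ lies in a facet of $Y-t$, but not in $F$. If $|Q|=1$, then $Y-t\subseteq\conv(F\cup Q)$.
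\end{lemma}

\begin{proof}
Assume that $t$ is a vertex. By~\eqref{eq:vote}, we can evaluate $\chi$ on $Y-t$. For $B\subseteq X\subseteq Y-t$, we compute $F_B(X)$ by Clarkson's method, using brute force on sets of constant size. Start with $X'=N\cup B$, where $N$ comes from Lemma~\ref{lem:net}. Repeat $d+1$ times: compute $F_B(X')$ recursively, and add to $X'$ all points of $X$ beyond it. By Lemma~\ref{lem:ray}, each round that does not find $F_B(X)$ adds one of its $d$ points, so the last round finds it. The $d+1$ recursive calls are on at most $(d+1)\delta|X|+O(1)$ points each. For $\delta=1/(4(d+1)^2)$, the running time is linear.

For each $f\in F$, one gift-wrapping step finds in linear time the point $q\ne f$ such that $F-f+q$ is a facet of $Y-t$. Let $Q$ be the set of these points. If $Q=\{q\}$, then all facets of the simplex $F+q$ are facets of $Y-t$, so this simplex contains $Y-t$.
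\end{proof}

Call $L\subseteq X$ a \emph{vertex list} for $X$ if every realization of $R|_X$ has a vertex in $L$. Fix two disjoint simplices $B_1,B_2\subseteq X$. Let $B(t)=B_1$ if $t\notin B_1$, and $B(t)=B_2$ otherwise. The following lemma keeps vertex lists from growing during the recursion.

\begin{lemma}\label{lem:prune}
From a vertex list $L$ for $X$ of any constant size, we can compute in $O(|X|)$ time a vertex list of size at most $3d+1$.
\end{lemma}

\begin{proof}
For each $t\in L$, apply Lemma~\ref{lem:facet} to $X$, $t$, and $B(t)$, and call the result $(F_t,Q_t)$. Let $W$ be the union of $B_1$, $B_2$, $L$, and all $F_t$ and $Q_t$. It has constant size, at least $d+3$, and we compute $T(R|_W)$. For the analysis, let $\chi$ realize $R|_X$, and let $t\in L$ be one of its vertices.

\emph{Case 1: $|T(R|_W)|\le2$.} We return $B_1$ together with the points of $F_{B_1}(W)$ for each realization of $R|_W$. Let $F=F_{B_1}(W)$ in $\chi$. If $t\in B_1\cup F$, we are done. Otherwise, two applications of Lemma~\ref{lem:ray}(i) give $F=F_{B_1}(W-t)=F_{B_1}(X-t)$. As $t\in W$ is not beyond $F$, this is a facet of $X$, and its points are vertices.

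\emph{Case 2: $|T(R|_W)|\ge3$.} We return the $(d-1)$-set $A$ that Theorem~\ref{thm:structure}(ii) gives for $R|_W$. If $t\in A$, we are done. Otherwise, some realization of $R|_W$ has a hull simplex that misses $t$. By Lemma~\ref{lem:two}, the other realizations give this simplex the opposite orientation. So $R|_{W-t}$ has at least two realizations, and hence $W-t$ has only $d+1$ vertices in $\chi$. All points of $F_t\cup Q_t$ are among them, so $|Q_t|=1$. It follows that $X\subseteq\conv W$. Thus the hull simplex of $\chi|_W$, which contains $A$, is the hull simplex of $\chi$.
\end{proof}

\begin{lemma}\label{lem:vertex}
For $X\subseteq E$ with $|X|\ge d+3$, a vertex list of size at most $3d+1$ can be computed in $O(|X|)$ time.
\end{lemma}

\begin{proof}
Such a list exists by Theorem~\ref{thm:structure}(ii), so we can use brute force if $X$ has constant size. Otherwise, put $z=d(2d+2)$, fix $B_1$ and $B_2$, and compute $N$ by Lemma~\ref{lem:net}, with $\delta$ chosen below. We explore a tree of subsets of $X$, with root $N\cup B_1\cup B_2$, down to depth $z$, and we collect points in a set $L$. At a node $Y$, we recursively compute a vertex list for $Y$. For each $t$ in this list, we do the following.
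\begin{enumerate}
\item Apply Lemma~\ref{lem:facet} to $Y$, $t$, and $B(t)$, obtaining $(F,Q)$. Add $t$ and the points of $F$ to $L$.
\item Pick $q\in Q$, and compute $G=\{p\in X\setminus Y:\chi_q(F,p)=-\}$.
\item If $|G|\le2\delta|X|$ and $Y$ has depth less than $z$, give $Y$ the child $Y\cup G$.
\end{enumerate}
Finally, we apply Lemma~\ref{lem:prune} to $L$.

We show that $L$ is a vertex list. Fix a realization $\chi$ of $R|_X$, and let
\[
Z=\bigcup_{t\in X}F_{B(t)}(X-t).
\]
By Lemma~\ref{lem:ray}(i), all terms with $t\notin B_1\cup F_{B_1}(X)$ are equal. Hence $|Z|\le z$.

Consider a node $Y$ and a point $t$ of its list that is a vertex of $\chi|_Y$. If $p\in X\setminus Y$ is beyond $F$, then so are all points interior to $F+p$. Since $q$ is not beyond $F$, equation~\eqref{eq:vote} gives $p\in G$. If $p\in G$ is not beyond $F$, then $q\in\inte(F+p)$. In this case, let $F'$ be a fixed facet of $Y-t$ that contains $q$. By (C2), $p$ is beyond $F'$. The only point of $Y\supseteq N$ that can be beyond $F$ or $F'$ is $t$, so $|G|\le2\delta|X|$.

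If $F\ne F_{B(t)}(X-t)$, then by Lemma~\ref{lem:ray}(ii), $G$ contains a point of $Z\setminus Y$. Follow the path from the root that always uses a vertex $t$ of $\chi|_Y$. At one of its $z+1$ nodes we must have $F=F_{B(t)}(X-t)$. If $t$ is beyond this $F$, then $t$ is a vertex of $X$. If not, $F$ is a facet of $X$. In both cases $L$ contains a vertex.

The tree has at most $K=(3d+1)^{z+1}$ nodes, a number that does not depend on $\delta$. Each node has at most $(2z+1)\delta|X|+O(1)$ points and takes $O(|X|)$ time outside its recursive call. For $\delta=1/(4K(2z+1))$ and large $|X|$, the recursive calls have total size at most $|X|/2$. So the running time is linear.
\end{proof}

\subsection{Finding Exposed Axes}

We now allow degeneracies again. We remove them for the first stage by a symbolic perturbation, in the spirit of Edelsbrunner and M\"ucke~\cite{sos}. The point is that the perturbation can be carried out on $R$ without knowing $\chi$.

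\begin{lemma}\label{lem:perturb}
After $O(n)$ preprocessing, we can answer in constant time triple tests for a radial system $\tilde R$ in general position on $E$ with the following property. For each $\chi\in T(R)$ there is a $\tilde\chi\in T(\tilde R)$ such that every tuple that supports $\tilde\chi$ also supports $\chi$.
\end{lemma}

\begin{proof}
Extend the given axis to a simplex $B=(b_0,\dots,b_d)$ in $O(n)$ time. Starting from $\chi$, treat the points $p\notin B$ in the order of their labels. If $\chi_0$ is the current chirotope, the next one, $\chi_1$, agrees with it on tuples without $p$. For $p\notin F$, the value $\chi_1(F,p)$ is the first nonzero value among
\[
\chi_0(F,p),\ \chi_0(F,b_0),\ \dots,\ \chi_0(F,b_d),
\]
or zero if there is none. This is a lexicographic extension followed by the deletion of the old point $p$. It keeps all nonzero values. It keeps acyclicity, because nonnegative cocircuits stay nonnegative and are positive on the new point. The new point lies on no hyperplane spanned by other points. So the final chirotope $\tilde\chi$ is in general position.

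Let $F$ support $\chi_1$. Then $\chi_0(F,\cdot)$ is nonnegative. Suppose that it is identically zero. The function $\chi_1(F,\cdot)$ is nonzero somewhere on the simplex $B$, so $p\in F$. Let $g\in\inte B$ be the lexicographic extension of $\chi_0$ by $(b_0,\dots,b_d)$, and let $F^*$ be $F$ with $p$ replaced by $g$. On $B$ we have $\chi_0(F^*,\cdot)=\chi_1(F,\cdot)$. Now (C2) gives $\chi_0(F^*,g)=+$, although $g\in F^*$. So $F$ supports $\chi_0$. By induction, tuples that support $\tilde\chi$ support $\chi$.

It remains to compute the radial system of $\tilde\chi$ from $R$ alone. Let $S$ be a tuple of $d+1$ distinct points with $\chi(S)=0$. Unwinding the definition, $\tilde\chi(S)$ is the first nonzero value $\chi(S')$ in a lexicographically ordered list of constant length. In this list, each entry $p\notin B$ of $S$ runs through $p,b_0,\dots,b_d$. We can locate $S'$, since we can test for zeros. Some entry $p$ has been replaced in $S'$, and restoring it gives an earlier tuple, on which $\chi$ vanishes. So $S'+p$ is not nested, and Lemma~\ref{lem:local} yields $\chi(S')$.

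A triple test concerns a set $X$ of $d+2$ points. If $X$ is nested in $\chi$, then $\tilde\chi=\chi$ on $X$, and the answer is the same as in $R$. Otherwise, Lemma~\ref{lem:local} gives $\chi$ on $X$, and the previous paragraph gives the values of $\tilde\chi$ that replace its zeros. In both cases the answer does not depend on the choice of $\chi\in T(R)$.
\end{proof}

\begin{lemma}\label{lem:axes}
In $O(n)$ time, we can compute $O(1)$ axes such that every realization of $R$ exposes one of them.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:perturb}, it suffices to do this for $\tilde R$ and to discard the tuples that are not axes of $R$. So assume general position, and compute a vertex list $L$ by Lemma~\ref{lem:vertex}. For $d=2$, return $L$. For $d\ge3$ and $t\in L$, consider the system $A'\mapsto R(t,A')$ on $E-t$. If $t$ is a vertex of $\chi$, then the contraction $\chi(t,\cdot)$ is acyclic. It is thus an abstract order type in general position in dimension $d-1$, with this radial system. If it exposes $A'$, then $\chi$ exposes $(t,A')$. We recurse for each $t\in L$, assuming that it is a vertex, and return all resulting tuples $(t,A')$.
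\end{proof}

\subsection{Cutting a Radial Ordering}

If $(A,x)$ supports $\chi$, then the vectors that define $R(A)$ lie in a closed halfplane that starts at $x$. This cuts $R(A)$ into a linear order, with $x$ and the points tied with it coming \emph{first}. The cut is determined by $\chi$, and by Lemma~\ref{lem:query} it determines $\chi$.

\begin{lemma}\label{lem:cuts}
Given an axis $A$, we can compute with one scan and in $O(n)$ time a list of independent tuples $(A,x)$ with the following property. If some realization exposes $A$, then the list consists of exactly one supporting tuple for each realization that does.
\end{lemma}

\begin{proof}
Assume that $\chi$ exposes $A$. Suppose first that $R(A)$ has a tie, or that a point outside $A$ lies on the axis. Then we can pick distinct $u,u'\notin A$, with $u$ off the axis, such that $\chi(A,u,u')=0$. No set $A+u+u'+v$ is nested, so Lemma~\ref{lem:local} gives all values $\chi(A,u,v)$, and they are the same in all realizations. If none is negative, then $u$ comes first. Otherwise, walk counterclockwise from $u$, skipping the points tied with $u$, until a point $x$ with $\chi(A,u,x)\le0$ appears. This point comes first. So only one realization exposes $A$, and we have found it.

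In the remaining case, let $q_1,\dots,q_m$, with $m=n-d+1$, be the linear order given by $\chi$. The algorithm knows it only up to a cyclic shift. For $i<j<l$, we have
\[
\chi(A,q_i,q_j)=\chi(A,q_j,q_l)=+\qquad\text{and}\qquad\chi(A,q_l,q_i)\le0.
\]
So $A+q_i+q_j+q_l$ is nested exactly if $q_j\in\inte(A+q_i+q_l)$. In this case we call $(i,j,l)$ a \emph{cap}.

We walk twice around $R(A)$ counterclockwise, keeping a stack. In the step from a point $v$ to its successor $w$, we look at the top $u$ of the stack. If $u\notin\{v,w\}$, the set $A+u+v+w$ is not nested, and $\chi(A,u,v)=+$, then we pop $u$, mark it \emph{not last}, and repeat. When no more points are popped, we push $v$. By Lemma~\ref{lem:local}, the condition can be tested in constant time, and it implies $\chi'(A,u,v)=+$ for all $\chi'\in T(R)$. So a marked point is not last in any realization that exposes $A$. The mirror image of this procedure walks clockwise and marks points \emph{not first}.

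We output $(A,x)$ whenever $x$ is not marked ``not first'' and its predecessor is not marked ``not last''. This takes $O(n)$ time and covers all realizations that expose $A$. We have to show that every tuple in the output supports a realization. This is clear for $(A,q_1)$.

The counterclockwise walk passes through $q_1,\dots,q_m$ in one stretch. We claim that if $q_i$ was pushed in this stretch and is still on the stack after the step from $q_j$ to $q_{j+1}$, where $i<j<m$, then $(i,j,j+1)$ is a cap. We use induction on $j$. The claim holds for the point $q_k$ at which the popping stops. Let $q_i$ be a point of the stretch below it. By induction and (C3), $(i,k,j)$ is a cap, and so is $(k,j,j+1)$. Hence neither $q_k$ nor $q_j$ is a vertex of $A\cup\{q_i,q_k,q_j,q_{j+1}\}$. By (C1) and (C3),
\[
q_j\in\inte(A+q_k+q_{j+1})\subseteq\inte(A+q_i+q_{j+1}),
\]
which proves the claim.

By the claim and its mirror image, if $(A,q_{i+1})$ is output for some $1\le i<m$, then
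\begin{equation}\label{eq:caps}
(i,j,j+1)\text{ is a cap for }i<j<m,\qquad (j-1,j,i+1)\text{ is a cap for }1<j\le i.
\end{equation}
This says that $A+q_i+q_{i+1}$ is flippable in $\chi$. Its classes are the chains $q_i,q_{i-1},\dots,q_1$ and $q_{i+1},\dots,q_m$, and the single points of $A$. By Lemma~\ref{lem:flip} and Observation~\ref{obs:wedge}, the tuple $(A,q_{i+1})$ supports the flip.
\end{proof}

\subsection{Discarding False Candidates}

Call a tuple \emph{valid} if it supports some realization of $R$.

\begin{lemma}\label{lem:verify}
Given $O(1)$ independent $d$-tuples, at least one of them valid, we can identify the valid ones with $O(1)$ scans and in $O(n)$ time.
\end{lemma}

\begin{proof}
For each ordered pair $(F_0,F)$ of the given tuples, we try to construct a spanning set $Z\supseteq F$ of constant size, at least $d+2$. We reject $F$ if brute force shows that it supports no realization of $R|_Z$. A valid tuple is never rejected. So it suffices to construct a set $Z$ that rejects $F$ in the case that $F_0$ supports a realization $\chi$ and $F$ is not valid. By Lemma~\ref{lem:query}, we can evaluate $\chi$.

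Write $F=(A,x)$, let $y$ have the direction immediately before that of $x$ in $R(A)$, and put $S=F+y$. Since $F$ does not support $\chi$, we find a point $p$ with $\chi(F,p)=-$. Also, $S$ is not flippable in $\chi$, as otherwise $F$ would support the flip by Observation~\ref{obs:wedge}. So $S$ is not a simplex, or some point lies in no class, or two points of one class are incomparable. The first two cases are detected directly.

For the third case, take $s\in S$, pick $u\in S-s$, and scan the radial ordering around $S-s-u$. All points of $P_s$ lie strictly on the same side of the hyperplane $S-s$. We list them by increasing angle from $u$, breaking ties arbitrarily. If $v\prec_sw$, then $v$ has a strictly smaller angle than $w$. So either $v\prec_sw$ holds for all consecutive $v,w$ in the list, and $P_s$ is a chain, or we find two consecutive points that are incomparable.

Let $Z$ consist of $S$, $p$, the at most two points that show that $S$ is not flippable, and one more point if needed. Then $S$ is not flippable in $\chi|_Z$. Suppose that $F$ supports some $\chi'\in T(R|_Z)$. Because of $p$, we have $\chi'\ne\chi|_Z$. By Lemma~\ref{lem:two}, $\chi'$ has a hull simplex that is flippable in $\chi|_Z$. This simplex contains $F$ by (C2), so it equals $S$ by Observation~\ref{obs:wedge}. This is a contradiction.
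\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the axes of Lemma~\ref{lem:axes} and, for each of them, the list of Lemma~\ref{lem:cuts}. In each list, either all tuples are valid or none is. Every realization is supported by a tuple in some list. We apply Lemma~\ref{lem:verify} to one tuple from each nonempty list and keep the valid lists.

It remains to remove repetitions. We have $|T(R)|=1$ exactly if each remaining list has one entry and these $O(1)$ tuples support the same realization. By Lemma~\ref{lem:query}, this can be checked in $O(n)$ time, and then we output one tuple. Otherwise, the realizations are distinguished by their hull simplices. By Observation~\ref{obs:wedge}, the hull simplex for $(A,x)$ is $A+x+y$, where $y$ is the predecessor of $x$ in $R(A)$. We remove repetitions among these $O(n)$ sets by radix sort. Queries are answered by Lemma~\ref{lem:query}.
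\end{proof}

\subsection{Lower Bounds}

We describe point sets by acyclic vector configurations in $\R^{d+1}$. The first bound extends the planar adversary argument of~\cite{source}.

\begin{proposition}\label{prop:linear}
For every fixed $d\ge2$, a deterministic algorithm that computes $|T(R)|$ must access $\Omega(n)$ different radial orderings in the worst case, even for point sets in general position.
\end{proposition}

\begin{proof}
Let $m=n-d+1\ge5$. Take $A=\{e_1,\dots,e_{d-1}\}$ and $q_i=(f_1(i),\dots,f_{d-1}(i),i,1)$ for $i\in[m]$. Here $f_2,\dots,f_{d-1}$ are strictly concave. The function $f_1$ is concave, and the only triples on which it is affine are $\{3j-2,3j-1,3j\}$, for $j\le m/3$. So the sets $S_j=(A-e_1)\cup\{q_{3j-2},q_{3j-1},q_{3j}\}$ are dependent. Perturb the $q_i$ slightly and generically, placing the points $q_{3j-1}$ last, each within the hyperplane spanned by the rest of $S_j$. Then the $S_j$ are the only dependent $(d+1)$-sets. By adding a tiny multiple of $e_1$ to $q_{3j-1}$, we can choose the orientation of each $S_j$ freely without changing any other orientation.

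If all these multiples are positive, then all triples are caps, and by~\eqref{eq:caps} exactly $m$ realizations expose $A$. If only the $j$th multiple is negative, then $(3j-2,3j-1,3j)$ is the only triple that is not a cap. It excludes the two cuts next to $q_{3j-1}$, and exactly $m-2$ realizations expose $A$. By Theorem~\ref{thm:structure}(ii), there are no other realizations in either case. The two radial systems differ only at axes contained in $S_j$, and no axis is contained in two of the $S_j$. So on the first input, at least $\lfloor m/3\rfloor$ orderings must be accessed.
\end{proof}

\begin{proposition}\label{prop:sorting}
For every fixed $d\ge2$, if only triple tests are allowed, the task of Theorem~\ref{thm:main} has deterministic complexity $\Theta(n\log n)$. The lower bound holds for point sets in general position.
\end{proposition}

\begin{proof}
For the upper bound, replace each of the $O(1)$ scans by sorting.

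For the lower bound, take $e_1,\dots,e_d$ and $p_i=(g_i,1)$ for $i\le n-d$, where the vectors $g_i\in\R^d$ are generic and decrease in every coordinate. Then $S=\{e_1,\dots,e_d,p_1\}$ is flippable, with the chain $p_1,p_2,\dots$, so the output contains $S$ as a hull simplex. For $j\le h=\lfloor(n-d)/2\rfloor$, place the \emph{twins} $g_{2j-1}$ and $g_{2j}$ very close to a common generic point. We can move one pair of twins so that they become incomparable in the coordinatewise order, changing only orientations of simplices that contain both. Then $S$ is neither flippable nor the hull, so the output must change. Hence each pair of twins must occur together among the $d+2$ points of some test.

By relabeling, we obtain at least $h!$ different pairings into twins. A decision tree of depth $\tau$ has at most $2^\tau$ leaves for inputs in general position. The tests on the path to a leaf involve at most $c\tau$ pairs, where $c=\binom{d+2}{2}$, so the leaf serves at most $2^{c\tau}$ pairings. Thus $2^{(c+1)\tau}\ge h!$, and $\tau=\Omega(n\log n)$.
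\end{proof}

\section{Conclusion}

For every fixed dimension, we have determined the maximum number of order types with a given radial system and the complexity of finding them. We made no attempt to optimize the dependence of the running time on $d$. One planar result remains without a counterpart.

\begin{problem}
Let $d\ge3$, and let $R$ be the radial system of a point set in $\R^d$. Is every member of $T(R)$ the order type of a point set?
\end{problem}

For general position in the plane, Pilz and Welzl~\cite{ooo} give a positive answer. By Lemma~\ref{lem:two}, the question is whether a flip can destroy realizability over the reals.

\begin{thebibliography}{15}

\bibitem{urs}
O.~Aichholzer, J.~Cardinal, V.~Kusters, S.~Langerman, and P.~Valtr.
\newblock Reconstructing point set order types from radial orderings.
\newblock In {\em Proc. 25th ISAAC}, volume 8889 of {\em LNCS}, pages 15--26, 2014.

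\bibitem{source}
O.~Aichholzer, V.~Kusters, W.~Mulzer, A.~Pilz, and M.~Wettstein.
\newblock An optimal algorithm for reconstructing point set order types from radial orderings.
\newblock \texttt{arXiv:1507.08080}, 2015.

\bibitem{extreme}
O.~Aichholzer, T.~Miltzow, and A.~Pilz.
\newblock Extreme point and halving edge search in abstract order types.
\newblock {\em Comput. Geom.}, 46(8):970--978, 2013.

\bibitem{iso}
G.~Aloupis, J.~Iacono, S.~Langerman, and \"O.~\"Ozkan.
\newblock The complexity of order type isomorphism.
\newblock \texttt{arXiv:1311.0928}, 2013.

\bibitem{om}
A.~Bj\"orner, M.~Las~Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler.
\newblock {\em Oriented Matroids}.
\newblock Cambridge University Press, second edition, 1999.

\bibitem{bland}
R.~G. Bland.
\newblock A combinatorial abstraction of linear programming.
\newblock {\em J. Combin. Theory Ser. B}, 23(1):33--57, 1977.

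\bibitem{hyperline}
J.~Bokowski, S.~King, S.~Mock, and I.~Streinu.
\newblock A topological representation theorem for oriented matroids.
\newblock \texttt{arXiv:math/0209364}, 2002.

\bibitem{chan}
T.~M. Chan.
\newblock Improved deterministic algorithms for linear programming in low dimensions.
\newblock {\em ACM Trans. Algorithms}, 14(3), 2018.

\bibitem{cm}
B.~Chazelle and J.~Matou\v{s}ek.
\newblock On linear-time deterministic algorithms for optimization problems in fixed dimension.
\newblock {\em J. Algorithms}, 21(3):579--597, 1996.

\bibitem{clarkson}
K.~L. Clarkson.
\newblock Las Vegas algorithms for linear and integer programming when the dimension is small.
\newblock {\em J. ACM}, 42(2):488--499, 1995.

\bibitem{sos}
H.~Edelsbrunner and E.~P. M\"ucke.
\newblock Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms.
\newblock {\em ACM Trans. Graph.}, 9(1):66--104, 1990.

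\bibitem{gp}
J.~E. Goodman and R.~Pollack.
\newblock Semispaces of configurations, cell complexes of arrangements.
\newblock {\em J. Combin. Theory Ser. A}, 37(3):257--293, 1984.

\bibitem{knuth}
D.~E. Knuth.
\newblock {\em Axioms and Hulls}, volume 606 of {\em LNCS}.
\newblock Springer-Verlag, 1992.

\bibitem{lasvergnas}
M.~Las~Vergnas.
\newblock Convexity in oriented matroids.
\newblock {\em J. Combin. Theory Ser. B}, 29(2):231--243, 1980.

\bibitem{ooo}
A.~Pilz and E.~Welzl.
\newblock Order on order types.
\newblock In {\em Proc. 31st SoCG}, pages 285--299, 2015.

\end{thebibliography}

\end{document}
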